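\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\D{\mathsf D}
\def\e{\varepsilon}
\def\cov{\mathrm{Cov}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Entropy thresholds under strong mixing]{The exact entropy threshold for the uniform central limit theorem under strong mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_t)_{t\in\Z}$ be a stationary sequence with strong mixing coefficients $\alpha(r)$, and let $\F$ be a uniformly bounded class of functions with $L^1$ bracketing numbers $N(\e)$. Ossiander (1987) proved a uniform central limit theorem under a bracketing condition for independent data, and Doukhan, Massart and Rio (1995) extended it to $\beta$-mixing data. We show that it does not extend to strong mixing, and we find what replaces it. If $\alpha(r)=O(r^{-a})$ with $a>1$, the uniform central limit theorem holds when
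$$\limsup_{\e\to0}\frac{\log_2N(\e)}{(\log_2(1/\e))^2}<\frac{(a-1)(3a+1)}{2a},$$
and it can fail in the case of equality. If $\alpha(r)=O(\exp(-cr^b))$ and $\log N(\e)=O(\e^{-\xi})$, the critical exponent is $\xi=\min(2b,1)$. The proof thresholds partial sums and applies a covariance inequality to the whole set of indices that survive.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\in\Z}$ be a stationary sequence with marginal law $P$, and let $\F$ be a class of functions with values in $[0,1]$. We ask how large $\F$ may be if the empirical process indexed by $\F$ is to have a Gaussian limit. Size is measured by the bracketing numbers $N(\e)$ in $L^1(P)$. For independent observations, the theorem of Ossiander (1987)~\cite{Oss} allows $\log N(\e)=O(\e^{-\xi})$ for any $\xi<1$. Doukhan, Massart and Rio (1995)~\cite{DMR} extended it to $\beta$-mixing sequences. When $\beta(r)=O(r^{-a})$, their condition allows any $\xi<1-1/a$. See Deb and Mukherjee (2024)~\cite{DM} for recent developments. These results rely on coupling whole blocks of observations with independent ones.

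No such coupling exists under Rosenblatt's strong mixing condition, and much less is known there. When $\alpha(r)=O(r^{-a})$, Andrews and Pollard (1994)~\cite{AP} treated classes for which $N(\e)$ itself is polynomial in $1/\e$, with a degree limited by $a$. Their result was improved by Ben Hariz (2005)~\cite{BH}, and extended to unbounded classes and sequential processes by Mohr (2020)~\cite{Mohr} and by Scholze and Steland (2024)~\cite{SS}. For polynomial rates, all these theorems tie the degree to $a$. Larger classes have been reached under geometric mixing, starting with Massart (1987)~\cite{Mas}. For some particular classes, such as the orthants of $\R^d$, any $a>1$ is enough, see Rio (2017)~\cite{Rio} and B\"ucher (2015)~\cite{Buc}. To our knowledge it has remained open whether the theorem of~\cite{DMR} holds with $\alpha$ in place of $\beta$ and, if not, what the right entropy condition is.

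We answer both questions for bounded classes. Under the rate $r^{-a}$, the critical entropy is of order $(\log(1/\e))^2$, and we compute the critical constant. Thus polynomial bracketing numbers of every degree are allowed for every $a>1$, whereas the theorem of~\cite{DMR} fails for every $a$. Under the rate $\exp(-cr^b)$, the critical exponent is $\min(2b,1)$. Ossiander's whole range $\xi<1$ is therefore recovered if and only if $b\ge1/2$.

The method starts from the scheme used by Gannaz and Wintenberger (2010)~\cite{GW} for wavelet density estimation. Following Doukhan and Louhichi (1999)~\cite{DL}, they let dependence enter only through covariances across a gap, bounded uniformly in the index of the coefficient. They then threshold at the noise level, so that few coefficients matter. We threshold partial sums indexed by functions, and we apply the covariance bound to the entire set of surviving indices. Few indices can survive on both sides of a gap. Each doubling of the threshold then shrinks the surviving set by a factor comparable to a mixing coefficient, and the product of these factors over dyadic scales gives the squared logarithm. The doubling step also uses the first passage argument of Hoffmann-J\o rgensen (1974)~\cite{HJ} and the Hilbert space covariance inequality of Dehling and Philipp (1982)~\cite{DP}.

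Section~\ref{prel} fixes notation and assumptions. Section~\ref{main} states the results, and Section~\ref{ex} applies them. Section~\ref{counter} describes the counter-examples. All proofs are in Section~\ref{proofs}.

\section{Preliminaries}\label{prel}

\subsection{Notation}
We write $\lg=\log_2$ and $Pg=\int g\,dP$. Intervals are intervals of integers, and $|U|$ is the cardinality of a set $U$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Empirical processes and entropy}
The sequence $(X_t)_{t\in\Z}$ is strictly stationary and takes values in an arbitrary measurable space. The class $\F$ consists of measurable functions with values in $[0,1]$. Set
$$\nu_n(f)=n^{-1/2}\sum_{t=1}^n(f(X_t)-Pf).$$
We call $\F$ a \emph{Donsker class} for $(X_t)$ if $\nu_n$ converges weakly in $\ell^\infty(\F)$, in the sense of~\cite{VW}, to a tight Gaussian process.

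An $\e$-bracket is a set $[f^-,f^+]=\{f:f^-\le f\le f^+\}$ with $P(f^+-f^-)\le\e$. Let $N(\e)$ be the least number of $\e$-brackets that cover $\F$. We put
$$H(\e)=\lg N(\e),\qquad \G(D)=\{f-f':\ f,f'\in\F,\ P|f-f'|\le1/D\}.$$

\subsection{Weak dependence assumptions}
For two $\sigma$-fields, let
$$\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,\,B\in\mathcal B}|\P(A\cap B)-\P(A)\P(B)|,$$
and let $\alpha(r)=\alpha(\sigma(X_t,t\le0),\sigma(X_t,t\ge r))$ for $r\ge1$. We consider two rates.
\begin{description}
\item[(P)] $\alpha(r)\le C_0r^{-a}$ for some $a>1$.
\item[(E)] $\alpha(r)\le C_0\exp(-c_0r^b)$ for some $c_0>0$ and $0<b\le1$.
\end{description}
Note that {\bf (E)} implies {\bf (P)} for every $a$.

If two variables are bounded by $1$ and measurable with respect to $\mathcal A$ and $\mathcal B$, their covariance is at most $4\alpha(\mathcal A,\mathcal B)$ in absolute value. So for $g\in\G(D)$ we have $|\cov(g(X_0),g(X_r))|\le\min(4\alpha(r),2/D)$, and {\bf (P)} gives
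\begin{equation}\label{var}
\sum_{r\in\Z}|\cov(g(X_0),g(X_r))|\le CD^{-(1-1/a)}.
\end{equation}
We also need the bounded case of Rio's Fuk--Nagaev inequality \cite[Theorem 6.2]{Rio}. Let $Y_t$ be a centered function of $X_t$ with $|Y_t|\le1$, and let $s_n^2=\sum_{s,t\le n}|\cov(Y_s,Y_t)|$. For $\lambda\ge r\ge1$,
\begin{equation}\label{FN}
\P\Big(\max_{m\le n}\Big|\sum_{t=1}^mY_t\Big|\ge4\lambda\Big)\le4\Big(1+\frac{\lambda^2}{rs_n^2}\Big)^{-r/2}+\frac{8n}{\lambda}\,\alpha(\lfloor\lambda/r\rfloor).
\end{equation}

\section{Main results}\label{main}

\subsection{A maximal inequality}
A union bound over $N$ functions multiplies the last term of \eqref{FN} by $N$. This is what ties the size of the class to the mixing rate. The next lemma replaces $N$ by $hN^{1/h}$, at the price of a factor of order $2^h$ in the level.

\begin{lem}\label{useful}
Let $\Theta$ have $N$ elements. For $\theta\in\Theta$, let $Y_t(\theta)$ be a function of $X_t$ bounded by $1$, and let $M(\theta)$ be the maximum of $|\sum_{t\in I}Y_t(\theta)|$ over intervals $I\subset[1,n]$. For all integers $x,h\ge1$,
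$$\P\Big(\max_\theta M(\theta)>3\cdot2^hx\Big)\le hN^{1/h}\Big(\max_\theta\P(M(\theta)>x)+8\lceil n/x\rceil\alpha(x)\Big).$$
\end{lem}
The proof is given in Section~\ref{pdouble}.

\subsection{The entropy thresholds}
Define
$$\kappa(a)=\frac{(a-1)(3a+1)}{2a}=\frac a2\Big(4-\Big(1+\frac1a\Big)^2\Big).$$

\begin{theo}\label{th}
The class $\F$ is a Donsker class for $(X_t)$ in each of the following cases.
\begin{enumerate}
\item[(i)] {\bf (P)} holds and $\limsup_{\e\to0}H(\e)/\lg^2(1/\e)<\kappa(a)$.
\item[(ii)] {\bf (E)} holds and $H(\e)=O(\e^{-\xi})$ for some $0<\xi<\min(2b,1)$.
\end{enumerate}
The limit has covariance $\sum_{r\in\Z}\cov(f(X_0),f'(X_r))$.
\end{theo}

\begin{theo}\label{sharp}
In each of the following cases there are a stationary sequence and a countable class $\F$ of indicator functions with the stated properties, such that $\sup_{f\in\F}\nu_n(f)\to\infty$ in probability along a subsequence.
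\begin{enumerate}
\item[(i)] Given $a>1$: $\ \alpha(r)\le r^{-a}$ and $\limsup_{\e\to0}H(\e)/\lg^2(1/\e)=\kappa(a)$.
\item[(ii)] Given $0<b<1/2$ and $\xi>2b$: $\ \alpha(r)\le\exp(-r^b)$ and $H(\e)=O(\e^{-\xi})$.
\end{enumerate}
\end{theo}
The two theorems are proved in Sections~\ref{pth} and~\ref{psharp}.

The restriction $\xi<1$ is already needed for independent observations. Indeed, the lower layers of the unit square satisfy $H(\e)=O(1/\e)$ and are not a Donsker class for the uniform law~\cite{Dud}. So the exponent $\min(2b,1)$ is optimal for every $b$. We do not decide the boundary case $\xi=2b<1$, and we do not treat unbounded classes.

The example in Theorem~\ref{sharp}(i) satisfies the hypotheses of~\cite{DMR} with $\alpha$ in place of $\beta$.

The constant $\kappa(a)$ can be read as follows. A set of probability $1/D$ can be visited in bursts of length $D^{1/a}$, spaced by $D^{1+1/a}$. These visits first matter for the central limit theorem when $n=D^2$. The critical entropy at $\e=1/D$ is the sum of $\lg(m^a)$ over the dyadic scales $m$ between $D^{1+1/a}$ and $D^2$.

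\section{Examples}\label{ex}

\subsection{Parametric classes}
Let $\F=\{f_\vartheta\}$ be indexed by a bounded subset of $\R^p$. Suppose that on each ball of radius $\delta$ the oscillation of $\vartheta\mapsto f_\vartheta$ is dominated by a function of mean at most $C\delta^\gamma$, where $\gamma>0$. Then $H(\e)=O(\lg(1/\e))$. So $\F$ is a Donsker class under {\bf (P)} for every $a>1$, whatever $p$ and $\gamma$ are.

\subsection{Infinitely many parameters}
Let $X_0=(Y,Z_1,Z_2,\dots)$ with $|Z_j|\le1$, and let $Y$ have a bounded conditional density given the $Z_j$. Consider the indicators of $\{Y\le\sum_j\vartheta_jZ_j\}$ with $|\vartheta_j|\le\varrho^{-j}$, where $\varrho>1$. Keep the first $J=\lg(1/\e)/\lg\varrho+O(1)$ parameters and discretize them with mesh $c\e/J$. This gives $H(\e)\le(1+o(1))\lg^2(1/\e)/(2\lg\varrho)$. Theorem~\ref{th}(i) applies when $2\kappa(a)\lg\varrho>1$.

\subsection{Convex sets}
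If $P$ has a bounded density on the unit square, the convex subsets satisfy $H(\e)=O(\e^{-1/2})$, see~\cite{Dud}. They form a Donsker class under {\bf (E)} when $b>1/4$.

\subsection{High-dimensional means}
Assume {\bf (P)} and take $N\le n^K$ centered series in Lemma~\ref{useful}, with $K$ arbitrary. Apply \eqref{FN} with $\lambda=\sqrt{n\log n}$ and $r=\log n$, and put $x=\lceil8\lambda\rceil$. The last factor in the lemma is then $O(n^{-c})$. A fixed $h>K/c$ gives $\max_\theta M(\theta)=O_\P(\sqrt{n\log n})$, as for independent data.

\section{Counter-examples}\label{counter}

The first ingredient is a binary sequence that mixes quickly but has long runs fairly often. For a stationary sequence, let $\rho(j)$ be the maximal correlation between the past up to time $0$ and the future from time $j$.

\begin{lem}\label{runs}
Let $\Psi$ be increasing, concave and $C^1$ on $[1,\infty)$, with $\sum_{s\ge1}e^{-\Psi(s)}\le2$. Put $p_s=e^{-\Psi(s)}/10$. There is a stationary $\{0,1\}$-valued sequence $(\zeta_t)$ such that $\P(\zeta_0=1)\le1/5$,
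$$\P(\zeta_1=\dots=\zeta_R=1)\ge1-e^{-p_R}\quad\text{for all }R\ge1,$$
and, for all $j\ge1$,
$$\rho(j)^2\le\sum_{s>j}s\,\Psi'(s)^2\,e^{-2(\Psi(s)-\Psi(s/2))}.$$
\end{lem}

Taking many independent copies does not increase $\rho$, a classical device for separating mixing conditions. We reveal these copies only during rare bursts.

\begin{prop}\label{level}
Let $\bar\alpha(r)$ be $r^{-a}$ in case {\rm (i)} of Theorem~\ref{sharp}, and $\exp(-r^b)$ in case {\rm (ii)}. Fix an integer $l\ge1$. For every large integer $D$ there is a stationary sequence $(G_t,Z_t(1),\dots,Z_t(N))$ in $\{0,1\}^{N+1}$ such that:
\begin{enumerate}
\item[(a)] its strong mixing coefficients are at most $2^{-l}\bar\alpha(r)$;
\item[(b)] $Z_t(\theta)\le G_t$ for all $\theta$, and $\E G_0\le1/D$;
\item[(c)] $\lg N\le(\kappa(a+1/l)+1/l)\lg^2D$ in case {\rm (i)}, and $\lg N\le D^\xi$ in case {\rm (ii)};
\item[(d)] for $n=l^2D^2$, with probability at least $1-2e^{-l}$,
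$$\max_\theta\ n^{-1/2}\sum_{t=1}^n(Z_t(\theta)-\E Z_0(\theta))\ge l/4.$$
\end{enumerate}
\end{prop}
Both statements are proved in Section~\ref{psharp}.

\section{Proofs}\label{proofs}

\subsection{Doubling, and proof of Lemma~\ref{useful}}\label{pdouble}
In this subsection and the next, $\Theta$ is a finite set, $\mathcal A_1,\dots,\mathcal A_k$ are $\sigma$-fields, and $\alpha$ is a number such that
$$\alpha(\mathcal A_1\vee\dots\vee\mathcal A_l,\ \mathcal A_{l+2}\vee\dots\vee\mathcal A_k)\le\alpha\quad\text{for all }l.$$
A \emph{list} is a family $U$ of random subsets $U(J)\subset\Theta$, indexed by the intervals $J\subset[1,k]$. We require that $U(\emptyset)=\emptyset$, that $U(J)$ increases with $J$, and that it is measurable with respect to $\bigvee_{l\in J}\mathcal A_l$. Write $\overline U=U([1,k])$. An increasing family of events with the same measurability is regarded as a list on a one-point set.

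Intervals are \emph{separated} if they are pairwise disjoint and not adjacent. Let $\D U(J)$ be the union of the sets $U(J')\cap U(J'')$ over separated $J',J''\subset J$. Then $\D U$ is a list contained in $U$. Moreover $\theta\in\D^hU(J)$ if and only if $J$ contains $2^h$ separated intervals $J'$ with $\theta\in U(J')$.

\begin{lem}\label{double}
Let $q=\max_\theta\P(\theta\in\overline U)$. For $h\ge0$ and real $\ell,\ell'>0$,
\begin{align}
\P(\theta\in\overline{\D^hU})&\le(2q)^{2^h}+4k\alpha,\label{d1}\\
\P(|\overline U|\le\ell,\ |\overline{\D U}|\ge\ell')&\le(q+8k\alpha)\,\ell/\ell'.\label{d2}
\end{align}
\end{lem}

\begin{proof}
Put $A_l=U([1,l])\setminus U([1,l-1])$ and $B_l=U([l+2,k])$. The $A_l$ are disjoint, and $\overline{\D U}\subset\bigcup_lA_l\cap B_l$. Hence
$$\P(\theta\in\overline{\D U})\le\sum_l\big(q\,\P(\theta\in A_l)+\alpha\big)\le q^2+k\alpha.$$
The numbers $q_h=\max_\theta\P(\theta\in\overline{\D^hU})$ therefore satisfy $2q_{h+1}\le\max((2q_h)^2,4k\alpha)$. This gives \eqref{d1} by induction if $4k\alpha\le1$. Otherwise \eqref{d1} is trivial.

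For \eqref{d2}, let $A'_l=A_l$ if $|U([1,l])|\le\ell$, and let $B'_l=B_l$ if $|B_l|\le\ell$. In the opposite cases let these sets be empty. Then $\sum_l|A'_l|\le\ell$. Consider the matrix
$$m_{AB}=\P(A'_l=A,B'_l=B)-\P(A'_l=A)\P(B'_l=B).$$
For any signs $\sigma_A,\sigma'_B$, the sum $\sum m_{AB}\sigma_A\sigma'_B$ is a covariance, so it is at most $4\alpha$. Also $|A\cap B|$ is the scalar product of two indicator vectors of norm at most $\sqrt\ell$. Grothendieck's inequality, whose real constant is less than $2$, gives $\sum m_{AB}|A\cap B|\le8\alpha\ell$. This is the covariance inequality of~\cite{DP} for these vectors. It follows that
$$\E|A'_l\cap B'_l|\le q\,\E|A'_l|+8\alpha\ell.$$
On $\{|\overline U|\le\ell\}$ we have $|\overline{\D U}|\le\sum_l|A'_l\cap B'_l|$. Sum over $l$ and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{useful}]
Cut $[1,n]$ into $k=\lceil n/x\rceil$ blocks of length $x$, the last one possibly shorter. Let $\mathcal A_l$ be generated by the $l$th block, and take $\alpha=\alpha(x)$. Let $M_J(\theta)$ be defined like $M(\theta)$, using only the blocks with index in $J$. It is subadditive in $J$, and at most $x$ on one block. Put $U(J)=\{\theta:M_J(\theta)>x\}$.

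Fix $\theta$. Read blocks from the left until $M_J(\theta)$ exceeds $x$, skip one block, and start again. A completed round contributes at most $3x$ to $M(\theta)$, and an unfinished one at most $x$. So $M(\theta)>3\cdot2^hx$ implies $\theta\in\overline{\D^hU}$.

Let $\ell_j=N^{1-j/h}$. If $\overline{\D^hU}\neq\emptyset$, there is a first $j\in[1,h]$ with $|\overline{\D^jU}|\ge\ell_j$, and then $|\overline{\D^{j-1}U}|\le\ell_{j-1}$. Apply \eqref{d2} to the list $\D^{j-1}U\subset U$ and sum over $j$.
\end{proof}

\subsection{Indices that survive in many blocks}
To obtain the exact constant, we need almost the full gain at each doubling together with a very small failure probability. A bounded number of extra doublings provides both.

\begin{lem}\label{step}
Fix $A\ge0$ and $0<w\le1$, and suppose $\alpha\le C_0k^{-A}$. For $l\le k$ let $V_l\subset\Theta$ be $\mathcal A_l$-measurable. Assume that for some $\ell>0$, and all $\theta$ and $l$,
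$$\P(\theta\in V_l)\le q\le k^{-2},\qquad\P(|V_l|>\ell)\le k^{-2}.$$
Let $V$ be the set of those $\theta$ that lie in at least $k^w$ of the $V_l$. For $k\ge k_0(A,w,C_0)$,
\begin{align}
\P(\theta\in V)\le(2kq)^{k^w/4}+4k\alpha&\le k^{2-A},\label{s1}\\
\P\big(|V|>\ell\,k^{-(A-3)w\lg k}\big)&\le k^{2-A}.\label{s2}
\end{align}
\end{lem}

\begin{proof}
Among any $2^{h+1}$ indices there are $2^h$ separated ones. So \eqref{s1} follows from \eqref{d1} for the list $\bigcup_{l\in J}V_l$, with $2^{h+1}\le k^w<2^{h+2}$.

By \eqref{d1} there is an integer $h_0$, depending only on $A$, such that for any list $U$,
\begin{equation}\label{boost}
\max_\theta\P(\theta\in\overline U)\le k^{-1/2}\quad\Longrightarrow\quad\max_\theta\P(\theta\in\overline{\D^{h_0}U})=O(k^{1-A}).
\end{equation}
Call $l$ \emph{good} if $|V_l|\le\ell$. By \eqref{boost} on a one-point set, fewer than $2^{h_0+1}$ indices are not good, outside an event of probability $O(k^{1-A})$.

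Let $U(J)$ be the union of the $V_l$ over good $l\in J$, so that $|\overline U|\le k\ell$. Put
$$h=\lfloor w\lg k\rfloor-h_0-2,\qquad\ell^*=k\ell\cdot k^{(2-A)(h-h_0)}.$$
For $h_0\le j<h$, apply \eqref{d2} to $\D^jU$, with ratio $k^{2-A}$ between successive size bounds. By \eqref{boost}, each application costs a probability $O(1/k)$. Hence
$$\P(|\overline{\D^hU}|>\ell^*)=O(h/k)\le k^{-1/2}.$$
Call $J$ \emph{crowded} if $|\D^hU(J)|>\ell^*$. These events form a list on a one-point set. By \eqref{boost} again, outside an event of probability $O(k^{1-A})$ there are no $2^{h_0}$ separated crowded intervals.

Work outside the two exceptional events, and let $\theta\in V$. Then $\theta\in V_l$ for at least $k^w/2\ge2^{h+h_0+1}$ good indices $l$. So $\theta\in\D^hU(J)$ for $2^{h_0}$ separated intervals $J$, and one of them is not crowded. There are at most $k^2$ intervals, so $|V|\le k^2\ell^*$. Since $h-h_0=w\lg k+O(1)$, this proves \eqref{s2}.
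\end{proof}

\subsection{Proof of Theorem~\ref{th}}\label{pth}
In case (i), fix $0<\kappa_0<\kappa(a)$ such that $H(\e)\le\kappa_0\lg^2(1/\e)+C$ for $\e\le1$. In case (ii), fix $a$ such that $1-1/a>\xi$. Then {\bf (P)} and \eqref{var} hold in both cases. We treat coarse and fine levels separately, and then chain.

\subsubsection{Coarse levels}
\begin{prop}\label{coarse}
There are $d_0\in(0,1)$ and $\eta,C>0$ with the following property. If $2\le D\le n^{d_0}$, $\G\subset\G(D)$ and $|\G|\le N(1/(8D))^2$, then
$$\P\Big(\max_{g\in\G}|\nu_n(g)|>CD^{-\eta}\Big)\le C/D.$$
\end{prop}

\begin{proof}
We may assume that $D$ is large. Put $Y_t(g)=(g(X_t)-Pg)/2$.

In case (i), let $\tau=(1-1/a)/4$, $x=\lceil\sqrt nD^{-\tau}\rceil$ and $h=\lceil\frac\tau2\lg D\rceil$. Then $h|\G|^{1/h}\le D^{C_1}$ for a constant $C_1$, and $2^hx\le C\sqrt nD^{-\tau/2}$. Use \eqref{var}, and \eqref{FN} with $\lambda=x/8$ and a fixed $r$. The last factor in Lemma~\ref{useful} is at most
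$$C_r\big(D^{-r\tau}+n^{-(a-1)/2}D^{\tau(1+a)}\big).$$
For $r$ large and $d_0$ small this is $O(D^{-C_1-1})$, as required.

In case (ii), define $\eta$ by $\xi+3\eta=1-1/a$, and let $d_0=b/8$. Use \eqref{FN} with $\lambda=\sqrt nD^{-\eta}$ and $r=D^{\xi+\eta}$. Then $\lambda^2/(rs_n^2)\ge c$ and $\lambda/r\ge n^{1/4}$. The resulting bound is $4\exp(-cD^{\xi+\eta})+Cn\exp(-cn^{b/4})$. Since $|\G|\le\exp(CD^\xi)$, a union bound concludes.
\end{proof}

\subsubsection{Dominating functions}
Differences of members of $\F$ are naturally labelled by pairs of brackets. In case (i) this would double the entropy. We avoid the loss with the ball-growing argument of Awerbuch~\cite{Awe}.

\begin{lem}\label{dom}
For $0<\e\le1$ there is a family $\Theta_\e$ of nonnegative functions such that every $g\in\G(1/\e)$ satisfies $|g|\le\theta+\theta'$ for some $\theta,\theta'\in\Theta_\e$. It can be chosen to satisfy either one of the following:
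\begin{enumerate}
\item[(i)] $|\Theta_\e|\le2N(\e)$, and $P\theta\le4\e(1+H(\e))$ for all $\theta\in\Theta_\e$;
\item[(ii)] $|\Theta_\e|\le N(\e)^2$, and $P\theta\le4\e$ for all $\theta\in\Theta_\e$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a minimal cover by $\e$-brackets. Call two brackets adjacent if their lower ends are within $3\e$ in $L^1(P)$. In particular each bracket is adjacent to itself. If $P|f-f'|\le\e$, then $f$ and $f'$ lie in adjacent brackets.

To a bracket $[f^-,f^+]$ and a second bracket $[f_*^-,f_*^+]$, called the center, associate $\theta=f^+-f^-+|f^--f_*^-|$. This function dominates $|f-f_*^-|$ for all $f\in[f^-,f^+]$. It is thus enough to choose pairs (bracket, center) so that any two adjacent brackets have a common center. For (ii), take all adjacent pairs.

For (i), pick a vertex of the adjacency graph, and let $B_r$ be the ball of radius $r$ around it. Let $r$ be the least integer with $|B_{r+1}|\le2|B_r|$, so that $r\le H(\e)$. Make the chosen vertex a center for every member of $B_{r+1}$. Delete $B_r$, and repeat in the remaining graph. Two adjacent brackets receive a common center when the first of them is deleted. At most $2N(\e)$ pairs are created, and each has $P\theta\le\e+3\e(H(\e)+1)$.
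\end{proof}

\subsubsection{Fine levels}
Below, $\P^*$ denotes outer probability.
\begin{prop}\label{fine}
There is $\eta'>0$ such that the following holds for all large $n$. Let $n^{d_0}\le D\le2n$ and $\G\subset\G(D)$. Assume that $|\G|\le N(1/(2D))$ or that $D\ge n$. Then
$$\P^*\Big(\sup_{g\in\G}|\nu_n(g)|>n^{-\eta'}\Big)\le n^{-\eta'}.$$
\end{prop}

\begin{proof}
We fix a large integer $T$ and then let $n\to\infty$. The constants in $O(1)$ and $O(T)$ do not depend on $T$, $n$ or $D$. Put $k=\lceil n^{1/T}\rceil$ and write $D=k^d$. Then $d\ge d_0T/2$, and $d\ge T-1$ if $D\ge n$.

A \emph{window of rank $j$}, for $0\le j\le T$, is an interval $((l-1)k^j,lk^j]$ contained in $I_T=[1,k^T]$. If $j\ge1$, it has $k$ children of rank $j-1$. Put
$$S_I(g)=\sum_{t\in I,\ t\le n}(g(X_t)-Pg),\qquad\varphi(j,v)=j-2v-(1-1/a)\min(av,d).$$
The function $\varphi$ is decreasing and $(1+a)$-Lipschitz in $v$, and $\varphi(j,v)\ge j-(1+a)v$. Let $v_T=T/2-1$ and $K=(T+2)^T$. We shall prove that
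\begin{equation}\label{goal}
\P^*\Big(\sup_{g\in\G}|S_{I_T}(g)|>k^{v_T}\Big)\le Kk^{-2}.
\end{equation}
This gives the proposition with $\eta'=1/(2T)$.

\medskip
\emph{Step 1: a large sum contains a regular tree.}
Suppose that $|S_I(g)|>k^v$ for a window $I$ of positive rank. We claim that for some $w\in\{0,1/T,\dots,1\}$ the inequality
$$|S_{I'}(g)|>k^{v-w-2/T}$$
holds for at least one child $I'$ if $w=0$, or for at least $2Kk^w$ children if $w>0$. If not, all children have $|S_{I'}(g)|\le k^{v-2/T}$. For each $w>0$, those with value in $(k^{v-w-2/T},k^{v-w-1/T}]$ contribute at most $2Kk^{v-1/T}$. The remaining ones contribute at most $k^{v-2/T}$. The total is less than $k^v$ for large $k$, a contradiction.

Start from $I_T$ and iterate, setting $v_{j-1}=v_j-w_j-2/T$. Stop at the first rank $i$ for which $\varphi(i,v_i)>-8(1+a)$. For $T$ large we do not stop at rank $T$. Since $|S_I(g)|\le2|I|$, we always have
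\begin{equation}\label{triv}
v_j\le j+1,
\end{equation}
and so we stop at rank $0$ at the latest. Call \emph{path} a sequence $(w_{i+1},\dots,w_T)$ that obeys the stopping rule and \eqref{triv}. There are at most $K$ paths.

Different children may continue with different sequences. Working upwards, keep at each node only the children with the most frequent continuation. Thus, if $|S_{I_T}(g)|>k^{v_T}$, there are a path and a tree of windows rooted at $I_T$ such that:
\begin{itemize}
\item each node of rank $j>i$ has one child if $w_j=0$, and at least $2k^{w_j}$ children otherwise;
\item each leaf $I$ has rank $i$ and satisfies $|S_I(g)|>k^{v_i}$.
\end{itemize}
Fix a path. It suffices to show that the outer probability that some $g\in\G$ has such a tree is at most $k^{-2}$.

\medskip
\emph{Step 2: geometry of a path.}
The stopping rule and the Lipschitz property give
\begin{equation}\label{active}
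\varphi(j,v_j)\le-6(1+a)\quad(i\le j\le T),\qquad\varphi(i,v_i)=O(1).
\end{equation}
In particular $v_i>0$. Put $y=\min(av_i,d)$ and $W=\sum_{j>i}w_j$. Then
$$i=2v_i+(1-1/a)y+O(1),\qquad W=T/2-v_i+O(1),\qquad W\le T-i.$$
The first two relations give $2W=T-i+(1-1/a)y+O(1)$. Using the third relation and $v_i\ge y/a$, we obtain
\begin{equation}\label{geo}
W\ge(1-1/a)y-O(1),\qquad i\ge(1+1/a)y-O(1).
\end{equation}
Adding these shows that $y\le T/2+O(1)$. If $y=av_i$, then $T/2\le W+W/(a-1)+O(1)$. If $y=d$, then $y\ge d_0T/2$. In both cases
\begin{equation}\label{Wbig}
W\ge(1-1/a)d_0T/2-O(1).
\end{equation}

\medskip
\emph{Step 3: thresholding at the leaves.}
We define a finite set $\Theta$ of labels, and a set $U(I)\subset\Theta$ for each window $I$ of rank $i$.

Suppose first that $av_i>d$. Then $d=y\le T/2+O(1)$, so $D<n$ and $|\G|\le N(1/(2D))$. Let $\Theta=\G$ and $U(I)=\{g:|S_I(g)|>k^{v_i}\}$.

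Suppose next that $av_i\le d$. Put $\e=k^{-y}$, so that $\G\subset\G(1/\e)$. Let $\Theta=\Theta_\e$, using version (i) or (ii) of Lemma~\ref{dom} according to the case of the theorem. Let
$$U(I)=\Big\{\theta\in\Theta:\ \sum_{t\in I}\theta(X_t)\ge k^{v_i}/4\Big\}.$$
Here $\varphi(i,v_i)=i-y-v_i$, so $|I|\,P|g|\le k^{v_i}/2$ by \eqref{active}. If $|g|\le\theta+\theta'$, every leaf $I$ of a tree of $g$ therefore has $\theta\in U(I)$ or $\theta'\in U(I)$. Choose one of the two at each leaf. Working upwards, keep at each node the children with the majority choice.

In both situations we obtain a tree with at least $k^{w_j}$ children at each node of rank $j>i$, and a single label that lies in $U(I)$ for all its leaves. Moreover, for large $k$,
\begin{equation}\label{base}
\P(\theta\in U(I))\le k^{\varphi(i,v_i)+1}.
\end{equation}
This follows from \eqref{var} and Chebyshev's inequality in the first situation, and from Markov's inequality in the second. Finally,
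\begin{equation}\label{size}
\lg|\Theta|\le(\kappa_0y^2+o(1))\lg^2k\ \text{ in case (i)},\qquad\lg|\Theta|\le Ck^{\xi y}\ \text{ in case (ii)}.
\end{equation}

For a window $I$ of rank $j>i$, define $U(I)$ recursively as the set of labels that lie in $U(I')$ for at least $k^{w_j}$ children $I'$. It depends only on $(X_t)_{t\in I}$. It remains to prove that $\P(U(I_T)\ne\emptyset)\le k^{-2}$.

\medskip
\emph{Step 4: going up the tree.}
Let $\ell_i=|\Theta|$ and
$$\ell_j=\begin{cases}k\,\ell_{j-1}&\text{if }w_j=0,\\ \ell_{j-1}\,k^{-(a(j-1)-3)w_j\lg k}&\text{if }w_j>0.\end{cases}$$
Let $q_j$ be the maximum of $\P(\theta\in U(I))$ over labels and windows of rank $j$. Let $\pi_j$ be the larger of $q_j$ and the maximum of $\P(|U(I)|>\ell_j)$ over these windows. We show by induction that
\begin{equation}\label{inv}
\pi_j\le k^{-2}\qquad(i\le j\le T).
\end{equation}
If $w_j=0$, then $\pi_j\le k\pi_{j-1}$. If $w_j>0$ and $\pi_{j-1}\le k^{-2}$, apply Lemma~\ref{step} to the children of a window, with $\alpha=\alpha(k^{j-1})$ and $A=a(j-1)$. It gives $\pi_j\le k^{2-a(j-1)}$.

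Now let $m$ be the largest rank in $(i,j]$ with $w_m>0$. Then $v_j\le v_m+2\le m+3$ by \eqref{triv}, so
$$\pi_j\le k^{j-m+2-a(m-1)}\le k^{\varphi(j,v_j)+5(1+a)}.$$
If there is no such rank, then $v_j\le v_i+2$. In that case \eqref{base} gives $\pi_j\le k^{j-i+\varphi(i,v_i)+1}$, which obeys the same bound. By \eqref{active}, this proves \eqref{inv}.

\medskip
\emph{Step 5: conclusion in case (i).}
Since $0\le w_j\le1$,
$$a\sum_{j>i}jw_j\ge a\int_i^{i+W}u\,du=\frac a2W(2i+W)=:\Gamma.$$
By \eqref{geo},
$$\Gamma\ge\frac a2\Big(1-\frac1a\Big)\Big(3+\frac1a\Big)y^2-O(T)=\kappa(a)y^2-O(T).$$
With \eqref{size}, we get for large $k$
$$\frac{\lg\ell_T}{\lg^2k}\le\kappa_0y^2-\Gamma+O(T)\le-\Big(1-\frac{\kappa_0}{\kappa(a)}\Big)\Gamma+O(T).$$
By \eqref{Wbig}, $\Gamma\ge cT^2-O(T)$ with $c$ independent of $T$. So $\ell_T<1$ if $T$ was chosen large enough. Then $\P(U(I_T)\neq\emptyset)\le\pi_T\le k^{-2}$.

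\medskip
\emph{Step 6: conclusion in case (ii).}
Let $\Lambda_j=\log(1/q_j)$, which is at least $2\log k$ by \eqref{inv}. We have $2kq_{j-1}\le q_{j-1}^{1/3}$ for large $k$. Use the first inequality in \eqref{s1} and {\bf (E)} if $w_j>0$, and $q_j\le kq_{j-1}$ if $w_j=0$. In both cases
$$\Lambda_j\ge c\min\big(k^{w_j}\Lambda_{j-1},\ k^{b(j-1)}\big).$$
Note that $j+\sum_{m>j}w_m\ge i+W$ and $b\le1$. Iterating therefore gives
$$\Lambda_T\ge c^Tk^\lambda,\qquad\lambda=\min\big(W,\ b(i+W-1)\big).$$
By \eqref{geo}, $\lambda\ge\min(1-1/a,2b)\,y-O(1)$, and this minimum exceeds $\xi$. By \eqref{Wbig}, $\lambda\ge cT-O(1)$. Hence $\lambda\ge\xi y+1$ if $T$ was chosen large enough. By \eqref{size}, $\P(U(I_T)\ne\emptyset)\le|\Theta|q_T\le k^{-2}$ for large $k$.

Summing over the paths proves \eqref{goal} in both cases.
\end{proof}

\subsubsection{Chaining}
For each $j\ge0$, partition $\F$ into at most $N(2^{-j})$ parts, each contained in a $2^{-j}$-bracket. Choose one member in each part, and let $R_jf$ be the member chosen in the part of $f$. Fix $j_0\ge4$, and let $J$ satisfy $n\le2^J<2n$. Put $f_J=R_Jf$ and $f_{j-1}=R_{j-1}f_j$.

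The differences $f-f_J$ lie in $\G(2^J)$. For $j_0<j\le J$, the differences $f_j-f_{j-1}$ lie in $\G(2^{j-1})$ and take at most $N(2^{-j})$ values. If $P|f-f'|\le2^{-j_0}$, then $P|f_{j_0}-f'_{j_0}|\le5\cdot2^{-j_0}$. Such differences $f_{j_0}-f'_{j_0}$ lie in $\G(2^{j_0-3})$ and take at most $N(2^{-j_0})^2$ values.

Apply Proposition~\ref{coarse} or Proposition~\ref{fine} to each of these families. Outside an event of probability at most $C2^{-j_0}+(J+1)n^{-\eta'}$, we get
$$\sup_{P|f-f'|\le2^{-j_0}}|\nu_n(f)-\nu_n(f')|\le C2^{-\eta j_0}+2(J+1)n^{-\eta'}.$$
So $\nu_n$ is asymptotically equicontinuous for the $L^1(P)$ distance, for which $\F$ is totally bounded. Ibragimov's central limit theorem~\cite{Ibr} applies to bounded stationary sequences with $\sum\alpha(r)<\infty$. It gives the convergence of the finite-dimensional laws, with the stated covariance. These facts imply weak convergence \cite[Theorems 1.5.4 and 1.5.7]{VW}. \qed

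\subsection{Proofs of the results of Section~\ref{counter} and of Theorem~\ref{sharp}}\label{psharp}
We use two standard facts \cite[Theorem 5.1]{Bra}. If countably many independent stationary sequences are combined into one, the resulting $\alpha(r)$ is at most the sum of the individual coefficients. The resulting $\rho(r)$ is the supremum of the individual ones, by the theorem of Cs\'aki and Fischer.

\begin{proof}[Proof of Lemma~\ref{runs}]
Take a Poisson process of finite intervals of $\Z$, in which each interval with $s$ points has intensity $p_s-p_{s+1}$. Let $\zeta_t=1$ if $t$ is covered. The mean number of intervals that cover $0$ is $\sum_sp_s\le1/5$. The mean number of intervals that start at $1$ and have at least $R$ points is $p_R$. This proves the first two claims.

The nonempty traces of the intervals on $(-\infty,0]$ form a Poisson process $\Pi^-$, with some intensity $\mu^-$. The traces on $[j,\infty)$ form a Poisson process $\Pi^+$, with intensity $\mu^+$. These processes determine the past and the future of $\zeta$. For finitely supported $u$, put
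$$\mathcal E^\pm(u)=e^{-\int u\,d\mu^\pm}\prod_{I\in\Pi^\pm}(1+u(I)).$$
These variables span a dense subspace of $L^2(\sigma(\Pi^\pm))$, and $\E\,\mathcal E^\pm(u)\mathcal E^\pm(u')=e^{\langle u,u'\rangle}$. So $\mathcal E^\pm(u)\mapsto\bigoplus_{m\ge0}u^{\otimes m}/\sqrt{m!}$ extends to an isometry, the usual Fock representation \cite[Chapter 18]{LP}. Its component $m=0$ is the mean. In the same way $\E\,\mathcal E^-(u)\mathcal E^+(v)=e^{\langle Lu,v\rangle}$, where
$$\langle Lu,v\rangle=\sum_{x,x'\ge1}(p_s-p_{s+1})\,u\big((-x,0]\big)\,v\big([j,j+x')\big),\qquad s=x+x'+j-1.$$
By the Cauchy--Schwarz inequality, $L:L^2(\mu^-)\to L^2(\mu^+)$ is a contraction. Covariances between past and future are represented by $\bigoplus_{m\ge1}L^{\otimes m}$. Hence $\rho(j)\le\|L\|$.

The traces $(-x,0]$ and $[j,j+x')$ have intensities $p_x$ and $p_{x'}$. By concavity and monotonicity of $\Psi$, the nonzero entries of $L$ in the natural orthonormal bases satisfy
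$$\frac{p_s-p_{s+1}}{\sqrt{p_xp_{x'}}}\le\Psi'(s)\,e^{-\Psi(s)+\Psi(s/2)}.$$
Each $s>j$ arises from at most $s$ pairs $(x,x')$. Bounding $\|L\|$ by the Hilbert--Schmidt norm finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{level}]
In case (i), put $a'=a+1/l$, $B=\lfloor D^{1/a'}\rfloor$, $M=BD$ and
$$\Psi(s)=\frac{a'}{2\log2}\big(\log^2(Ms)-\log^2M\big).$$
Then $\Psi(s)-\Psi(s/2)=a'\log(Ms/\sqrt2)$ and $\Psi'(s)=a'\lg(Ms)/s$. In case (ii), choose $b<b'<\min(\xi/2,1)$, and put $B=1$, $M=D$ and $\Psi(s)=(Ms)^{b'}-M^{b'}$. For large $D$, Lemma~\ref{runs} applies. It gives, respectively,
\begin{equation}\label{rho}
\rho(j)\le C(Mj)^{-a'}\log(Mj),\qquad\rho(j)\le C\exp(-c(Mj)^{b'}),
\end{equation}
with constants independent of $D$.

Let $R=\lceil2n/M\rceil$ and $N=\lceil l/p_R\rceil$. We have $MR\sim2l^2D^2$ as $D\to\infty$. So $\lg N=(\kappa(a')+o(1))\lg^2D$ in case (i), and $\lg N=O(D^{2b'})$ in case (ii). This proves (c). Let $\boldsymbol\zeta_t\in\{0,1\}^N$ consist of $N$ independent copies of $\zeta$. This sequence also satisfies \eqref{rho}.

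Select each integer independently with probability $1/M$, and call the selected integers \emph{points}. Divide the points into clusters by cutting at every spacing larger than $M'=M\log^2D$. The clusters are almost surely finite. Given the points, mark the successive points of a cluster of size $m$ with a copy of $(\boldsymbol\zeta_1,\dots,\boldsymbol\zeta_m)$, independently for different clusters.

If $(t-B,t]$ contains a point, let $G_t=1$ and let $Z_t$ be the mark of the last such point. Otherwise let $G_t=0$ and $Z_t=0$. This sequence is stationary and satisfies (b), and $\E Z_0(\theta)\le1/(5D)$.

We prove (a). Let $A$ and $A'$ be events determined by the marked points in $(-\infty,0]$ and in $[r',\infty)$, where $r'\ge1$. Condition on the positions of all points. By stationarity of $\boldsymbol\zeta$, the conditional probability of each event depends only on the positions in its own half-line. So these two conditional probabilities are independent. At most one cluster meets both half-lines, and its two parts are then at least $r'/M'$ places apart. The conditional covariance is therefore at most $\rho(\lceil r'/M'\rceil)$ in absolute value, and so is $\P(A\cap A')-\P(A)\P(A')$.

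If $r\ge B$, the variables $(G_t,Z_t)_{t\ge r}$ are determined by the marked points in $[r-B+1,\infty)$. If $r<B$, they are determined by those in $[1,\infty)$, unless $(-B,0]$ contains a point. That event has probability at most $1/D$. Put $r'=\max(r-B+1,1)$ and $z=M\lceil r'/M'\rceil$. We obtain
$$\alpha(r)\le\rho(z/M)+D^{-1}\mathbf 1_{\{r<B\}}.$$
We have $z\ge D$ and $r\le2z\log^2z$. Since $a'>a$ and $b'>b$, \eqref{rho} shows that the first term is at most $2^{-l-1}\bar\alpha(r)$ for all $r$, once $D$ is large. The second term occurs only in case (i), where it is at most $D^{-1+a/a'}r^{-a}$. This proves (a).

For (d), note that the following three events have probability tending to $1$ as $D\to\infty$.
\begin{itemize}
\item There are at most $R$ points in $[1,n]$. Indeed their mean number $n/M$ tends to infinity.
\item These points lie in one cluster. The opposite event has probability $O(ne^{-\log^2D})$.
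\item $\sum_{t=B}^nG_t\ge n/(2D)$. Indeed this sum has mean $(1+o(1))n/D$ and variance at most $2nB/D=o((n/D)^2)$.
\end{itemize}
Given any such positions, with probability at least $1-e^{-Np_R}\ge1-e^{-l}$ some coordinate $\theta$ equals $1$ in the marks of all points of $[1,n]$. Then $Z_t(\theta)=G_t$ for $B\le t\le n$. The normalized sum in (d) is at least $(1/2-1/5)\sqrt n/D\ge l/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Apply Proposition~\ref{level} for $l=1,2,\dots$, with parameters $D_l$ and $N_l$ such that $D_{l+1}\ge2D_l$ and $D_{l+1}>N_1+\dots+N_l$. Take the resulting sequences independent, and let $X_t$ collect all their coordinates at time $t$. By (a), $\alpha(r)\le\bar\alpha(r)$.

Let $\F$ consist of the coordinate functions $Z^{(l)}(\theta)$, for $l\ge1$ and $\theta\le N_l$. By (d), $\sup_\F\nu_n\to\infty$ in probability along $n=l^2D_l^2$.

Let $2/D_{l+1}\le\e<2/D_l$. By (b), all functions of levels above $l$ lie in the single $\e$-bracket $[0,\sup_{m>l}G^{(m)}]$. Hence
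$$N(\e)\le1+N_1+\dots+N_l\le D_l+N_l.$$
Now use (c) and $D_l<2/\e$. In case (ii) this gives $H(\e)=O(\e^{-\xi})$. In case (i) it gives $\limsup H(\e)/\lg^2(1/\e)\le\kappa(a)$, and Theorem~\ref{th} forces equality.
\end{proof}

\end{document}
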